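# Irreducibility of Peterson Strata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the strata $Y(n_1,\dots,n_k)$ of the type $A$ Peterson variety, whose coordinate rings are the small quantum cohomology rings of partial flag varieties. For two-step flag varieties we prove that the stratum is irreducible if and only if $\gcd(n_1,n_2,n_3)=1$. For every $k\ge3$, it is reducible when the $n_i$ have a common factor, and irreducible when four of their partial sums have coprime differences. This decides irreducibility whenever $n=\sum n_i$ is less than $385$ or has at most two prime factors. The proof uses $p$-adic monodromy near boundary points labelled by sets of roots of unity.

## 1. Introduction

The Peterson variety $\mathrm{Pet}_n$ brings the quantum cohomology rings of all flag varieties of $\mathrm{GL}(n,\mathbb C)$ together in one space. It consists of the complete flags $V_\bullet$ with $NV_i\subset V_{i+1}$, where $N$ is a regular nilpotent matrix. Its nonempty intersections with opposite Schubert cells are indexed by the compositions $\mathbf n=(n_1,\dots,n_k)$ of $n$. We denote them by $Y(\mathbf n)$ and put
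$$d_0=0,\qquad d_i=n_1+\dots+n_i.$$
A theorem of Peterson, proved by Kostant [Ko] for complete flags and by Rietsch [R2] for partial flags, gives
$$\mathbb C[Y(\mathbf n)]\cong QH^*\bigl(\mathrm{Fl}(d_1,\dots,d_{k-1};n),\mathbb C\bigr).$$
The strata are reduced, so $Y(\mathbf n)$ is irreducible exactly when this ring is an integral domain.

The two extreme cases are understood. The stratum $Y(1,\dots,1)$ is open in $\mathrm{Pet}_n$ and hence irreducible. The Grassmannian strata were described through roots of unity by Rietsch [R1]. Their components correspond to necklaces, and $Y(n_1,n_2)$ is irreducible precisely when $n_1=1$ or $n_2=1$; see Ghosh and Pattanayak [GP, Proposition 4.2]. Reducibility is noted by Insko and Yong [IY], and it arises in Horiguchi's work [H] on the cohomology of Peterson–Richardson intersections. The general irreducibility problem is recorded as open in [GP, Remark 1], with reference to [H, Question 7.6(i)].

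In this paper we solve the problem for two-step flag varieties and deduce a criterion for any number of steps.

**Theorem A** (see Theorem 4.5). *The stratum $Y(a,b,c)$ is irreducible if and only if $\gcd(a,b,c)=1$.*

**Theorem B** (see Theorem 5.3). *Let $k\ge3$. If $\gcd(\mathbf n)>1$, then $Y(\mathbf n)$ is reducible. If four of the integers $d_0,\dots,d_k$ have differences with greatest common divisor $1$, then $Y(\mathbf n)$ is irreducible.*

**Theorem C** (see Corollary 6.1). *Let $k\ge3$, and suppose that $n<385$ or that $n$ has at most two distinct prime factors. Then $QH^*(\mathrm{Fl}(d_1,\dots,d_{k-1};n),\mathbb C)$ is an integral domain if and only if $\gcd(\mathbf n)=1$.*

We expect the last equivalence to hold for all $n$, but we do not prove this. The undecided compositions have $k\ge4$, and the first of them occur at $n=385$; see Example 6.3.

The proof labels the components of $Y(a,b,c)$, with repetitions, by pairs of sets of roots of unity. We identify different labels by $p$-adic continuation, where $p$ divides $a+b$ or $a+b+c$. Under a nonvanishing condition, a change of coordinate on the $p$-adic disc reduces this continuation to the Galois theory of a trinomial. A degree argument supplies the nonvanishing on every component.

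Several ingredients have precedents. The degeneration in Section 2.2 is a geometric counterpart of the filtration of Leung and Li [LeLi]. Lemma 3.1 uses Abhyankar's method of dividing out a root [Ab]. Lemma 3.4 uses the classical degeneration of Kummer covers to Artin–Schreier covers [SOS].

The sections are arranged as follows. Section 2 contains the equations, the degeneration and two lemmas on roots of unity. Section 3 treats $p$-adic monodromy. Sections 4 and 5 prove Theorems A and B, and Section 6 gives Theorem C and examples.

## 2. Notation and Preliminaries

### 2.1. Continuants

Let $P_i(x)$ be a monic polynomial of degree $n_i$ with indeterminate coefficients. Define
$$K_{i,i-1}=1,\qquad K_{i,i}=P_i,\qquad K_{i,j}=P_jK_{i,j-1}+q_{j-1}K_{i,j-2}.$$
Up to the signs of the $q_i$, the presentation of quantum cohomology in [AS, Ki, CF] says that
$$Y(\mathbf n)=\{(P_1,\dots,P_k,q_1,\dots,q_{k-1}):K_{1,k}=x^n\}.$$
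This defines $Y(\mathbf n)$ over $\mathbb Z$. Unless stated otherwise, we work over $\mathbb C$. Reversing $\mathbf n$ gives an isomorphic scheme.

The $n$ equations are homogeneous when $\deg x=1$, $\deg P_i=n_i$ and $\deg q_i=n_i+n_{i+1}$. At $q=0$ their only solution, in any characteristic, is the origin. Hence $Y(\mathbf n)$ is a complete intersection, finite and flat over $\mathbb Z[q]$ of degree
$$N(\mathbf n)=\frac{n!}{n_1!\cdots n_k!}.$$
Let $Y^\circ(\mathbf n)$ be the dense open set where all $q_i$ are invertible. The determinant identity for continuants gives
$$K_{1,k-1}K_{2,k}\equiv\pm q_1\cdots q_{k-1}\pmod{x^n},\tag{2.1}$$
so $K_{1,k-1}(0)$ and $K_{2,k}(0)$ are units on $Y^\circ(\mathbf n)$.

For $k=2$ the equation is $P_1P_2=x^n-q$. Thus $Y^\circ(n_1,n_2)$ is étale over $\mathbb G_m$, and its components correspond to the $n_1$-element subsets of $\mu_n$ up to rotation.

### 2.2. Gluing components

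Fix $i<j$ with $(i,j)\ne(1,k)$, and put $m=n_i+\dots+n_j$. Define the *inner* and *outer* compositions
$$\mathbf n'=(n_i,\dots,n_j),\qquad \mathbf n''=(n_1,\dots,n_{i-1},m,n_{j+1},\dots,n_k).$$
With $L=K_{i+1,j}$ and $M=K_{i,j-1}$, we have
$$\begin{aligned}K_{1,k}={}&K_{1,i-1}K_{i,j}K_{j+1,k}+q_{i-1}K_{1,i-2}LK_{j+1,k}+q_jK_{1,i-1}MK_{j+2,k}\\&+q_{i-1}q_jK_{1,i-2}K_{i+1,j-1}K_{j+2,k},\end{aligned}\tag{2.2}$$
where terms containing $q_0$ or $q_k$ are omitted.

Invert $L(0)M(0)$. Introduce a parameter $\varepsilon$, a monic polynomial $B$ of degree $m$, and rescaled outer variables:
$$P_r(\varepsilon y)=\varepsilon^{n_r}\tilde P_r(y)\quad(r\notin[i,j]),\qquad q_r=\varepsilon^{n_r+n_{r+1}}\tilde q_r\quad(r\notin[i-1,j]),$$
$$q_{i-1}L(0)=\varepsilon^{n_{i-1}+m}\tilde q_{i-1},\qquad q_jM(0)=\varepsilon^{m+n_{j+1}}\tilde q_j.$$
Let $\mathcal G$ be the scheme defined by the $m+n$ equations
$$K_{i,j}(x)=\varepsilon^mB(x/\varepsilon),\qquad \varepsilon^{-n}K_{1,k}(\varepsilon y)=y^n.$$
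In the second equation we use (2.2), with $K_{i,j}(\varepsilon y)$ replaced by $\varepsilon^mB(y)$. This equation is regular in $\varepsilon$, and the last term of (2.2) contributes a multiple of $\varepsilon^m$. Therefore
$$\mathcal G\cap\{\varepsilon=0\}=Y^\circ(\mathbf n')\times Y(\mathbf n''),$$
while $\mathcal G\cap\{\varepsilon\ne0\}$ is the product of $\mathbb G_m$ with an open subset of $Y(\mathbf n)$.

Over any algebraically closed field, counting equations shows that the components of $\mathcal G$ have dimension at least $k$. The fibre at $\varepsilon=0$ has dimension $k-1$. So $\{\varepsilon\ne0\}$ is dense, and each component meets that fibre in a union of components of the fibre.

**Lemma 2.1.** *The scheme $Y(\mathbf n)$ is reduced. If $C'$ and $C''$ are components of $Y^\circ(\mathbf n')$ and $Y(\mathbf n'')$, then a unique component of $\mathcal G$ contains $C'\times C''$. It determines a component $C'*C''$ of $Y(\mathbf n)$, and every component of $Y(\mathbf n)$ arises in this way.*

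*Proof.* We use induction on $k$; reducedness is clear for $k=2$. Map $\mathcal G$ to $\mathbb A^k$ using $\varepsilon$, the inner $q_r$, and the outer $q_r$ divided by the displayed powers of $\varepsilon$. By induction, the fibre over a general point with $\varepsilon=0$ consists of $N(\mathbf n')N(\mathbf n'')=N(\mathbf n)$ reduced points. The map is étale at these points, and each $C'\times C''$ contains one. This gives uniqueness.

For small $\varepsilon\neq0$ the points deform to $N(\mathbf n)$ distinct points in one fibre of $Y(\mathbf n)\to\mathbb A^{k-1}$. They exhaust that fibre, which is therefore reduced. Every component meets the fibre, so every component is obtained. Finally, a generically reduced complete intersection is reduced. ∎

### 2.3. Sets of roots of unity

For $S\subset\mu_N$ put $s_r(S)=\sum_{\xi\in S}\xi^r$ and $s(S)=s_1(S)$. Given a prime $p$, call $S$ **$p$-good** if $s(S)$ is a unit at some prime above $p$, and **$p$-bad** otherwise.

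For $t\ge0$, let $H_t(N)$ be the group of $p^t$-th powers in the Sylow $p$-subgroup of $\mu_N$. Write $S\sim_tS'$ if $S$ and $S'$ have equally many elements in each coset of $H_t(N)$. We call them **$p$-equivalent** if $S\sim_0S'$. Their sums are then congruent modulo every prime above $p$.

Join two elements of $\mu_N$ by a *$p$-edge* if their ratio has $p$-power order. The graph formed by these edges, for all $p$, is connected. Hence any two subsets of the same size are joined by a sequence of moves, each taking one element along an edge. We shall also use that $\xi-\xi'$ is a unit at all primes above $p$ unless $\xi/\xi'$ has $p$-power order.

Let $p_1,\dots,p_r$ be the primes dividing $N>1$, and choose $\zeta_i\in\mu_N$ of order $p_i$. For $x\in\mu_N$ and $f:\mu_N\to\mathbb Z$, put
$$\Delta_x(f)=\sum_{e\in\{0,1\}^r}(-1)^{e_1+\dots+e_r}f(x\zeta_1^{e_1}\cdots\zeta_r^{e_r}).$$
We identify subsets with their indicator functions.

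**Lemma 2.2.** *If an integer divides $\sum_\xi f(\xi)\xi$ in $\mathbb Z[e^{2\pi i/N}]$, then it divides every $\Delta_x(f)$. If $s(S)\ne0$, then the product of the primes $\ell\nmid N$ for which $S$ is $\ell$-bad is at most $2^{r-1}$.*

*Proof.* The integral relations among $N$-th roots of unity are spanned by the cosets of the groups $\mu_{p_i}$ [LL, Theorem 2.2]. Each $\Delta_x$ vanishes on these cosets, which proves the first assertion.

A prime $\ell\nmid N$ is unramified, so $S$ is $\ell$-bad exactly when $\ell\mid s(S)$. Moreover,
$$\sum_x\Delta_x(S)x=s(S)\prod_i(1-\zeta_i^{-1}).$$
Thus some $\Delta_x(S)$ is nonzero, and its absolute value is at most $2^{r-1}$. ∎

**Lemma 2.3.** *Let $\ell\nmid N$. Any two $\ell$-good subsets of $\mu_N$ of the same size are joined by a chain of $\ell$-good subsets in which consecutive terms are $p$-equivalent for some $p$.*

*Proof.* Relocating one element of a bad set gives a good set. It is therefore enough to join, through good sets, all the sets obtained from a fixed bad set $S$ by one move along an edge.

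Call an edge *crossing* if it joins $S$ to its complement, and call $p$ *active* if some $p$-edge is crossing. The sets obtained along $p$-edges are $p$-equivalent to one another. We must connect the different active primes.

Suppose that a vertex $x$ lies on a crossing $p$-edge $\{x,\omega x\}$ and on a crossing $p'$-edge $\{x,\omega'x\}$, with $p\ne p'$. Passing to complements if necessary, assume $x\in S$. Put $z=\omega\omega'x$.

- If $z\notin S$, the good set $S-x+z$ is $p'$-equivalent to $S-x+\omega x$ and $p$-equivalent to $S-x+\omega'x$.
- If $z\in S$, the set $S-x-z+\omega x+\omega'x$ is both $p$- and $p'$-equivalent to $S$. It is good, because its sum is $s(S)-x(1-\omega)(1-\omega')$.

In both cases $p$ and $p'$ are connected.

If this does not connect all active primes, we can write $\mu_N=G_1\times G_2$ with coprime orders, so that there are crossing edges in both factors but no vertex lies on both kinds. Moving a crossing $G_1$-edge along $G_2$-edges keeps it crossing, so some $G_2$-coset is disjoint from $S$. In the same way, some $G_1$-coset is contained in $S$. These cosets meet, a contradiction. ∎

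## 3. The $p$-adic Monodromy

Fix a prime $p$ and an isomorphism $\mathbb C\cong\overline{\mathbb Q}_p$. It can be chosen to induce any prescribed prime above $p$ in a cyclotomic field. Normalize the valuation by $v(p)=1$.

Let $O$ be the ring of integers of a finite extension of $\mathbb Q_p$, which we enlarge as needed. Let $\varpi$ be a uniformizer and $\mathbb F$ the residue field. Put
$$\pi=\zeta_p-1,\qquad\rho_0=1,\qquad\rho_t=p^t\pi\quad(t\ge1).$$
Since $v(r!)\le(r-1)/(p-1)$, we have
$$(1+\rho_tT)^\theta\in1+\theta\rho_tT+p^{-t}\rho_tT^2O[[T]]\qquad(\theta\in p^{-t}\mathbb Z_p).\tag{3.1}$$
Call $t$ **admissible for $n$** if $t=0$ or $|H_t(n)|\ne2$.

### 3.1. A trinomial

Put $\nu=|H_t(n)|$, $\theta=\nu/n$ and $\rho=\rho_t$. Consider $y^n-\rho\sigma y-1$ over $E=\operatorname{Frac}O[[\sigma]]$. For each root $y$, the element $y^\nu(1+\rho\sigma y)^{-\theta}$ is a root of unity. Its value partitions the roots into Galois-stable *blocks*, which specialize at $\sigma=0$ to the cosets of $H_t(n)$.

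**Lemma 3.1.** *If $t$ is admissible for $n$, then the Galois group is the product of the symmetric groups of the blocks.*

*Proof.* Assume $\nu>1$, so that $p\mid n$ and $v(\theta)=-t$. The discriminant has simple zeros at
$$(\rho\sigma)^n=\pm n^n/(n-1)^{n-1}.$$
Admissibility gives $v(\rho)<v(n)$, so these zeros define height-one primes of $O[[\sigma]]$. Their inertia groups are generated by transpositions. The symmetries $(y,\sigma)\mapsto(\zeta y,\zeta^{-1}\sigma)$, for $\zeta\in\mu_n$, permute the blocks transitively. So every block supports a transposition, and it suffices to prove double transitivity on the block
$$y^\nu=(1+\rho\sigma y)^\theta.$$

For a nonzero $f\in O[[\sigma]]$, let $w(f)$ be the pair consisting of the least valuation of a coefficient and the first index where it occurs. With the lexicographic order this is a valuation, which we extend to $\overline E$. Put $\delta=w(\theta\rho\sigma)$. Its first coordinate is $0$ or $1/(p-1)$, and its second is $1$.

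Write $y=1+z$. By (3.1), there is an integral element $e$ such that $z^\nu+pze$ has value $\delta$. If $w(z)>\delta/\nu$, both terms have value greater than $\delta$. If $w(z)<\delta/\nu$, the first has value smaller than both $\delta$ and the value of the second. Hence $w(z)=\delta/\nu$. It follows that $[E(y):E]=\nu$, and that the values of $E(y)$ have second coordinate in $\nu^{-1}\mathbb Z$.

Another root $y(1+z')$ in the block satisfies
$$(1+z')^\nu=\Bigl(1+\frac{\rho\sigma y}{1+\rho\sigma y}z'\Bigr)^\theta.$$
Subtract $1$ and divide by $z'$. Since $v(\nu)>v(\theta\rho)$, we find that $z'^{\,\nu-1}+pz'e'$ has value $\delta$ for some integral $e'$. The same comparison gives $w(z')=\delta/(\nu-1)$. Thus $[E(y,z'):E(y)]\ge\nu-1$, which is double transitivity. ∎

### 3.2. Reduction to the trinomial

Let $R$ be a finite flat $O[[\varepsilon]]$-algebra. A *base point* is an $O$-algebra map $z:R\to\overline{\mathbb Q}_p$ with $z(\varepsilon)=0$. Let $R_t$ be the base change of $R$ to $O[[\sigma]]$ along $\varepsilon=\rho_t\sigma$. Two base points are **$t$-linked** if they lie on one irreducible component of $\operatorname{Spec}R_t$.

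**Proposition 3.2.** *Let $X\in1+xR[x]$, and let $Z\in R[y]$ be a monic divisor of $y^n-X(\varepsilon y)$. For a base point $z$, let $J(z)\subset\mu_n$ be the set of roots of $z(Z)$.*

1. *If $z$ and $z'$ are $t$-linked, then $J(z)\sim_tJ(z')$.*
2. *Suppose that $z(X'(0))$ is a $p$-adic unit and that $t$ is admissible for $n$. Then every $J'\sim_tJ(z)$ equals $J(z')$ for a base point $z'$ that is $t$-linked to $z$.*

*Proof.* (1) Keep $\nu$ and $\theta$ as above. By (3.1), the element $y^\nu X(\varepsilon y)^{-\theta}$ is defined in $R_t[y]/(Z)$, and its $(n/\nu)$-th power is $1$. Its characteristic polynomial is therefore constant on each irreducible component. At $z$ this polynomial is $\prod_{\eta\in J(z)}(T-\eta^\nu)$.

(2) We may assume that $p\mid n$, and that $R$ is local with maximal ideal $\mathfrak m$ and residue field $\mathbb F$. We first find $\kappa\in R^\times$ and $V\in1+xR[[x]]$ with
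$$X(x)V(x)^n=1+\kappa xV(x).\tag{3.2}$$
Write $V=\sum v_rx^r$. Modulo $\mathfrak m$, take $\kappa=X'(0)$. The coefficient of $x^{r+1}$ in (3.2) expresses $\kappa v_r$ through the $v_i$ with $i\le(r+1)/p$. This is a recursion except when $p=2$ and $r=1$. In that case it is an equation of degree at most two, solvable after enlarging $O$.

Now suppose that (3.2) holds modulo $\mathfrak m^j$. Changing $V$ by an element of $x\mathfrak m^j[[x]]$ does not change $XV^n$ modulo $\mathfrak m^{j+1}$, because $p\mid n$. On the other hand, $\kappa V$ can be changed by any element of $\mathfrak m^j[[x]]$. So the solution lifts, and completeness gives (3.2).

Put $\sigma'=\kappa\sigma$. If $y$ is a root of $Z$, then (3.2) shows that $y'=yV(\varepsilon y)$ satisfies
$$y'^{\,n}=1+\rho_t\sigma'y'.$$
Let $\operatorname{Spec}D$ be a component of $\operatorname{Spec}R_t$ through $z$. The domain $D$ is complete, has dimension two, and is finite over $O[[\sigma']]$. Take a finite Galois extension of $\operatorname{Frac}O[[\sigma']]$ that contains $D$ and splits both $Z$ and the trinomial. Extend $z$ to a homomorphism $\tilde z$ on the integral closure of $O[[\sigma']]$ in this extension.

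For each Galois element $g$, the restriction of $\tilde z\circ g$ to $D$ is a base point $t$-linked to $z$. Its set of roots consists of the values $\tilde z(gy)=\tilde z(gy')$. By Lemma 3.1, we can choose $g$ so that this set is $J'$. ∎

### 3.3. Relations for three blocks

Let $\mathbf n=(a,b,c)$ and $m=a+b$. Take the family $\mathcal G$ with inner composition $(a,b)$, and set $q_1=\tilde q_2=1$. With $X=P_1/P_1(0)$ and $Z=\tilde P_3$, its equations are
$$P_1P_2+1=\varepsilon^mB(x/\varepsilon),\qquad B(y)Z(y)=y^n-X(\varepsilon y).\tag{3.3}$$
Put $U(u)=u^aX(1/u)$ and $B^*(x)=x^mB(1/x)$. The first equation shows that
$$U(u)\ \text{ divides }\ u^m-B^*(\varepsilon u).\tag{3.4}$$

Let $R$ be the $\varepsilon$-adic completion of the coordinate ring of (3.3) over $O$. It is a complete intersection and $R/(\varepsilon)$ is finite over $O$, so $R$ is finite and flat over $O[[\varepsilon]]$. Its base points are the pairs
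$$(I,J),\qquad I\subset\mu_m,\ |I|=a,\qquad J\subset\mu_n,\ |J|=c,$$
formed by the roots of $U$ and $Z$. At such a point, $X'(0)=-s(I)$ and $(B^*)'(0)=s(J)$.

Let $[I,J]$ be the component of $Y(a,b,c)$ given by Lemma 2.1. Every component has this form, and $[I,J]$ is unchanged when either set is rotated.

Enlarge $O$ so that the geometric components of $\mathcal G$ are defined over its fraction field. Base points on one component of $\operatorname{Spec}R$ then lie on one geometric component of $\mathcal G$. By Section 2.2, they give the same component of $Y(a,b,c)$.

Put $g_0=\gcd(m,n)$ and $\Psi(I,J)=(\prod I)^{m/g_0}(\prod J)^{n/g_0}$.

**Corollary 3.3.**

1. *If $p\nmid m$, $I$ is $p$-good and $J'\sim_0J$, then $[I,J]=[I,J']$.*
2. *If $J$ is $p$-good, $t$ is admissible for $m$ and $I'\sim_tI$, then $[I,J]=[I',J']$ for some $J'\sim_tJ$ with $\Psi(I',J')=\Psi(I,J)$.*

*Proof.* Apply Proposition 3.2(2) to one of the two divisibilities in (3.3) and (3.4), and Proposition 3.2(1) to the other. Only the assertion about $\Psi$ remains.

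Put $Z^*(x)=x^cZ(1/x)$. By (3.3), $B^*(\varepsilon u)Z^*(\varepsilon u)=1$ at each root $u$ of $U$. Therefore
$$\prod_{Z(y)=0}y^n=\prod_{u,y}(1-\varepsilon uy)=\prod_uZ^*(\varepsilon u)=\prod_uu^{-m}.$$
So $(\prod u)^{m/g_0}(\prod y)^{n/g_0}$ is a root of unity, and it is constant on each component. ∎

When $p$ divides both $m$ and $n$, this corollary does not determine $J'$. We need a second, more explicit relation.

Fix $t$, and write $N_0$ for the prime-to-$p$ part of an integer $N$. For an additive character $\psi:\mathbb F\to\mu_p$, let $T_\psi$ denote any permutation of $\mu_N$ of the form
$$\xi\mapsto\xi\,\omega(\bar\xi),\qquad\omega(\bar\xi)\in H_t(N),\qquad\omega(\bar\xi)^{|H_t(N)|/p}=\psi(\bar\xi/N_0),$$
where bars denote reduction to $\mathbb F$. If $H_t(N)$ is trivial, $T_\psi$ is the identity. The composite $T_\psi T_{\psi'}$ is a choice of $T_{\psi\psi'}$. Put $\psi_\alpha(x)=\psi(\bar\alpha x)$.

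**Lemma 3.4.** *For every character $\chi$ and every $(I,J)$, we have $[I,J]=[I',J']$ for some*
$$I'\sim_{t+1}T_{\chi_{s(J)}}I,\qquad J'\sim_{t+1}T_{\chi_{-s(I)}}J.$$

*Proof.* Let $A$ be the $\varpi$-adic completion of $O[\sigma]$, and base change along $\varepsilon=p^t\pi^p\sigma$. For $\alpha\in\mathbb F$, choose a lift to $O$ and put $r_\alpha=(1+\pi^p\alpha\sigma)^{1/p}$.

Every element of $1+\pi^p\varpi A$ is a $p$-th power, so the Kummer class of $r_\alpha$ is additive in $\alpha$. It is nontrivial for $\alpha\ne0$. Indeed, a $p$-th root $1+\pi z$ in $\operatorname{Frac}A$ would reduce to a solution of $z^p-z=\alpha\sigma$ in $\mathbb F(\sigma)$, and there is none. Hence there is a Galois automorphism $g$ over $\operatorname{Frac}A$ with $g(r_\alpha)=\chi(\alpha)r_\alpha$ for all $\alpha$.

Choose a component of $\operatorname{Spec}(R\otimes A)$ through $(I,J)$. Let $D$ be the integral closure of $A$ in a finite Galois extension containing its function field, the $r_\alpha$, and the roots of $U$, $B$ and $Z$. Extend the base point to $\tilde z:D\to\overline{\mathbb Q}_p$.

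Since $D$ is a $\varpi$-adically complete domain, $\operatorname{Spec}(D/\varpi)$ is connected. The roots of $U$, $B$ and $Z$ are roots of unity modulo $\varpi$. So each differs from its value at $\tilde z$ by a topologically nilpotent element.

Suppose $\nu=|H_t(n)|>1$, and put $\theta=\nu/n=1/(p^tn_0)$. Let $y$ be a root of $Z$, with $\tilde z(y)=\eta$. The binomial series gives
$$X(\varepsilon y)^\theta=1+\pi^p\sigma(\alpha+e),\qquad\alpha=-\overline{s(I)\eta/n_0},$$
where $e$ is topologically nilpotent. This equals $(r_\alpha b)^p$ with $b\in1+\sigma D$.

Since $y^\nu=\eta^\nu X(\varepsilon y)^\theta$, the element $y^{\nu/p}$ is a constant multiple of $r_\alpha b$. Consequently
$$\tilde z(gy)^{\nu/p}=\chi(\alpha)\eta^{\nu/p}.$$
If $\nu=1$, then $y=\eta X(\varepsilon y)^{1/n}$ and $\tilde z(gy)=\eta$.

The same calculation applies to the roots of $U$, with $B^*$ and $s(J)$ in place of $X$ and $-s(I)$. The base point $\tilde z\circ g$ is the required pair. ∎

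## 4. Irreducibility for Three Blocks

Until Theorem 4.5, assume $\gcd(a,b,c)=1$. Put $m=a+b$ and $m'=b+c$.

### 4.1. Labels with nonzero sums

The relations of Section 3 require sums that do not vanish. We first find such sums on every component.

**Proposition 4.1.** *Every component $C$ of $Y(a,b,c)$ equals $[I,J]$ for a pair with $s(I)s(J)\ne0$.*

*Proof.* Each pair $(I,J)$ extends uniquely to a solution of (3.3) over $\mathbb C[[\varepsilon]]$. This gives a point of $Y(a,b,c)$ with $q_1=1$ and $q_2=\varepsilon^n/P_1(0)$, which we call a *left branch*. After a change of parameter making $q_2=\tau^n$, the left branches are $N(\mathbf n)$ distinct points over $(1,\tau^n)$. They therefore form the whole fibre.

Reversing the composition gives *right branches* over $(\tau^n,1)$. Their labels are $I'\subset\mu_{m'}$ and $J'\subset\mu_n$, with $|I'|=c$ and $|J'|=a$. From now on we consider only branches in $C$.

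We shall use the following vanishing criterion. Let $F$ be homogeneous of degree $w$ and regular on $C\cap Y^\circ$. Suppose that it has order at least $r$ on every left branch and at least $r'$ on every right branch. Then
$$rm'+r'm>wn\quad\Longrightarrow\quad F=0.\tag{4.1}$$
Indeed, let $e$ be the degree of $C$ over the $q$-plane. A monomial $q_1^iq_2^j$ in the norm of $F$ satisfies $im+jm'=ew$, $jn\ge er$ and $in\ge er'$. These conditions are incompatible with the inequality in (4.1), so the norm is zero.

Let $d$ be the least positive integer such that $s_d$ is nonzero on one of the sets $I,J,I',J'$ labelling a branch. Newton's identities give $d\le\min(a,c)$.

On a left branch, let $u$ be a root of $U$ with initial value $\xi$, and let $y$ be a root of $BZ$ with initial value $\eta$. Writing $p_r$ for the power sums of the roots of a polynomial, we have
$$m\log\frac u\xi=-\sum_{r\ge1}\frac{(\varepsilon u)^r}{r}p_r(B),\qquad n\log\frac y\eta=-\sum_{r\ge1}\frac{(\varepsilon y)^r}{r}p_r(U).$$
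If all roots are constant modulo $\varepsilon^j$ with $j<d$, these formulas show that they are constant modulo $\varepsilon^{j+1}$. Hence, modulo $\varepsilon^{d+1}$,
$$u=\xi\Bigl(1+\frac{s_d(J)\xi^d}{dm}\varepsilon^d\Bigr),\qquad y=\eta\Bigl(1-\frac{s_d(I)\eta^d}{dn}\varepsilon^d\Bigr).$$

Consider the functions
$$f=p_d(P_1),\qquad h=p_{-d}(K_{1,2})=-p_{-d}(K_{2,3}),$$
where the last equality follows from (2.1). They are regular on $Y^\circ$, of degrees $d$ and $-d$. On left branches,
$$f=s_{-d}(I)+O(\varepsilon^d),\qquad h=-s_{-d}(J)\varepsilon^{-d}+\frac mn s_d(I)+O(\varepsilon).$$
On right branches,
$$f=s_d(J')\varepsilon^d-\frac{s_d(I')s_{2d}(J')}{n}\varepsilon^{2d}+O(\varepsilon^{2d+1}),$$
$$h=s_{-d}(J')\varepsilon^{-d}-\frac{m'}n s_d(I')+O(\varepsilon).$$

Since $s_{-d}=\overline{s_d}$, the definition of $d$ shows that $h\ne0$. By (4.1) with $(r,r')=(0,-d)$ and $(-d,0)$, some $s_d(J)$ and some $s_d(J')$ are nonzero. Thus $f\ne0$. As $m+m'>n$, the criterion with $r=r'=d$ shows that some $s_d(I)$ is nonzero. By symmetry, so is some $s_d(I')$.

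For $S\subset\mu_N$, the number $s_d(S)$ is Galois conjugate to $s_{\gcd(d,N)}(S)$. By minimality, $d$ divides $m$, $m'$ and $n$. Hence $d=1$.

Suppose that $s(I)s(J)=0$ on every left branch. Then $fh$ has degree zero and no pole on any branch. Subtract its initial value on one left branch. A monomial in the norm of the difference would have $j>0$, $i\ge0$ and $im+jm'=0$, which is impossible. So $fh$ is constant, and the constant is nonzero.

On a right branch with $s(I')\ne0$, we have
$$fh=|s(J')|^2-\frac{s(I')}{n}\Bigl(s_2(J')\overline{s(J')}+m's(J')\Bigr)\varepsilon+O(\varepsilon^2).$$
It follows that $s(J')\ne0$ and $|s_2(J')|=m'$. The complement of $J'$ in $\mu_n$ has $m'\ge2$ elements, and the sum of their squares is $-s_2(J')$. These squares must all be equal. So the complement is $\{\eta,-\eta\}$ and $s(J')=0$, a contradiction. ∎

### 4.2. A standard first label

Let $\mathcal A$ be the set of primes dividing $n$ but not $m$, let $\mathcal B$ be the set dividing $m$ but not $n$, and let $\mathcal C$ be the set dividing both. Denote their sizes by $\alpha,\beta,\gamma$.

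A prime factor of $n$ lies in $\mathcal C$ exactly when it divides $c$, and it then does not divide $a$. Reversing the composition if necessary, we assume from now on that
$$\gamma\le\alpha.$$
In particular, $\mathcal A\ne\varnothing$.

If $\ell\in\mathcal A$, then $\ell\nmid c$, so no label $J$ is $\mu_\ell$-invariant. This has the following consequence.

> $(*)$ For $\ell\in\mathcal A$ and $p\ne\ell$, any $J$ can be made $p$-good by moving at most one element within its $\mu_\ell$-coset.

**Lemma 4.2.** *Let $\ell$ be the largest prime in $\mathcal A$. There is an $a$-element set $I_0\subset\mu_m$ with the following properties.*

1. *It is $p$-good for every $p\mid n$.*
2. *For $p\in\mathcal C$, every set $p$-equivalent to $I_0$ is $\ell$-good.*
3. *If $2\in\mathcal C$, exactly one $\mu_2$-coset meets $I_0$ in a single element.*

*Proof.* If $\gamma=0$, take $\{1,\zeta,\dots,\zeta^{a-1}\}$ with $\zeta$ a primitive $m$-th root of unity. Its sum $(1-\zeta^a)/(1-\zeta)$ is a unit at all primes not dividing $m$.

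Otherwise, let $m_1$ be the largest divisor of $m$ whose prime factors lie in $\mathcal C$. Then $\gcd(a,m_1)=1$. We take $I_0$ to be the union of $\lfloor a/m_1\rfloor$ nontrivial cosets of $\mu_{m_1}$ with a set $I_1\subset\mu_{m_1}$ of the remaining size $a_1$. The full cosets affect none of the three properties. Passing to the complement of $I_1$, we may assume $a_1\le m_1/2$.

Suppose $\gamma\le3$. If $m_1$ is odd, let $I_1$ consist of $a_1$ consecutive powers of a generator. If $m_1$ is even, let it consist of $1$ and pairs $\{\xi,-\xi\}$. In both cases $s(I_1)$ is an algebraic unit, so (1) and (3) hold. A $p$-equivalent set has nonzero sum. Since $\alpha\ge\gamma$, we have $\ell>2^{\gamma-1}$, and Lemma 2.2 gives (2).

Suppose $\gamma\ge4$. In the notation of Lemma 2.2 for $N=m_1$, let $\Sigma$ be the set of elements whose $p_i$-primary component lies outside $\{1,\zeta_i\}$ for at most one $i$. Its density decreases when a primary factor is enlarged or added. It is therefore at most the density for $m_1=210$, which is $44/105<1/2$. We can thus choose $I_1$ with $I_1\cap\Sigma=\{1\}$, and with $I_1\setminus\{1\}$ stable under $-1$ if $m_1$ is even.

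Let $S$ be $p$-equivalent to $I_1$. The $H_0(m_1)$-cosets through the points $\prod\zeta_i^{e_i}$ lie in $\Sigma$. Together they contain just one element $x$ of $S$, and $x\in H_0(m_1)$. Hence $\Delta_x(S)=1$. By Lemma 2.2, $S$ is good at every prime not dividing $m_1$.

Finally, for $p\in\mathcal C$, project $I_1$ to the prime-to-$p$ part of $\mu_{m_1}$, counting multiplicities. The projection has $\Delta_1=1$, so its sum is not divisible by $p$. This sum lies in a cyclotomic ring unramified at $p$, and it is congruent to $s(I_1)$ at every prime above $p$. Thus $I_1$ is $p$-good. ∎

**Proposition 4.3.** *Every component of $Y(a,b,c)$ equals $[I_0,J]$ for some $J$.*

*Proof.* Start from a label with $s(I)s(J)\ne0$. Suppose that $I$ is bad at every prime of $\mathcal A$ and $J$ is bad at every prime of $\mathcal B$. Lemma 2.2 gives
$$\prod_{p\in\mathcal A}p\le2^{\beta+\gamma-1},\qquad\prod_{p\in\mathcal B}p\le2^{\alpha+\gamma-1}.$$
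Since $\gamma\le\alpha$, it follows that
$$\prod_{p\in\mathcal A}(p/4)^2\prod_{p\in\mathcal B}(p/4)\le\frac18.$$
But $\mathcal A$ and $\mathcal B$ are disjoint, so the left side is at least $(2/4)^2(3/4)^2=9/64$. This is a contradiction.

Suppose that $J$ is $p$-good for some $p\in\mathcal B$. Since $s(I)\ne0$, some element of $I$ can be moved within its $\mu_p$-coset. By Corollary 3.3(2), this move does not change the component. For any $\ell'\in\mathcal A$, either the old set or the new one is $\ell'$-good. In all cases, then, we may assume that $I$ is $\ell'$-good for some $\ell'\in\mathcal A$.

Join $I$ to $I_0$ by a chain of $\ell'$-good sets, using Lemma 2.3. Before a step that is a $p$-equivalence, make $J$ $p$-good by $(*)$ and Corollary 3.3(1). Then perform the step by Corollary 3.3(2) with $t=0$. ∎

### 4.3. The common primes

It remains to change $J$ while keeping $I_0$ fixed. Corollary 3.3(1) does this at the primes of $\mathcal A$, and we now treat those of $\mathcal C$.

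**Proposition 4.4.** *If $p\in\mathcal C$ and $J'$ is $p$-equivalent to $J$, then $[I_0,J']=[I_0,J]$.*

*Proof.* Choose $\mathbb C\cong\overline{\mathbb Q}_p$ so that the residue $\lambda$ of $s(I_0)$ is nonzero. Let $\mathcal F$ be the $p$-equivalence class of $I_0$. If $p=2$, keep only the members that satisfy Lemma 4.2(3).

Every $T_\psi$ preserves $\mathcal F$. Every $I\in\mathcal F$ is $\ell$-good and has $\overline{s(I)}=\lambda$. If $|H_t(m)|\le2$, then any $I'\sim_tI$ is a rotation of $I$.

We prove the following by descending induction on $t$:
$$[I',J']=[I,J]\quad\text{whenever }I\in\mathcal F,\ I'\sim_tI,\ J'\sim_tJ.\tag{$S_t$}$$
It is trivial for large $t$, and $(S_0)$ implies the proposition. Assume $(S_{t+1})$.

*Step 1: changing $J$ only.* We may assume $\nu=|H_t(n)|>1$. Lemma 3.4 and $(S_{t+1})$ give
$$[I,J]=[T_{\chi_{s(J)}}I,\;T_{\chi_{-\lambda}}J]\qquad(I\in\mathcal F).\tag{4.2}$$
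Fix a character $\psi$ with $\psi(\lambda/n_0)=\zeta_p^{-1}$.

Suppose that $J'$ is obtained from $J$ by replacing $\eta$ with $\eta'=\zeta\omega\eta$, where $1\ne\zeta\in\mu_\ell$ and $\omega\in H_t(n)$. Define $i\in\mathbb Z/p$ by $\omega^{\nu/p}=\zeta_p^i$. The difference $\eta'-\eta=s(J')-s(J)$ is a $p$-adic unit, so there is a character $\chi$ with $\chi_{\eta'-\eta}=\psi^{-i}$. Then
$$\chi_{s(J')}\psi^i=\chi_{s(J)},\qquad\chi\bigl(-\lambda(\bar\eta'-\bar\eta)/n_0\bigr)=\zeta_p^{-i}.$$
The second equality allows us to choose $T=T_{\chi_{-\lambda}}$ with $T\eta'=\zeta T\eta$. So $TJ$ and $TJ'$ are $\ell$-equivalent. By (4.2) and Corollary 3.3(1),
$$[T_\psi^iI,J']=[T_{\chi_{s(J)}}I,TJ']=[T_{\chi_{s(J)}}I,TJ]=[I,J].$$

Let $\mathcal J$ be the class of sets having the same number of elements as $J$ in each coset of $\mu_\ell H_t(n)$. On each coset the moves just considered form a connected graph, so they connect $\mathcal J$. For $J,J'\in\mathcal J$, let $i(J,J')\in\mathbb Z/p$ be the exponent associated as above with the $H_t(n)$-component of $\prod J'/\prod J$. We have shown that
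$$[I,J]=[T_\psi^{\,i(J,J')}I,\;J'].\tag{4.3}$$

If $|H_t(m)|\le2$, then $T_\psi I$ is a rotation of $I$, and Step 1 follows.

Otherwise $t$ is admissible for $m$. By $(*)$, we may choose $J\in\mathcal J$ to be $p$-good. For each $\omega\in H_t(m)$, Corollary 3.3(2) gives $J_\omega\sim_tJ$ with
$$[I,J]=[\omega I,J_\omega]=[I,J_\omega],\qquad\Bigl(\frac{\prod J_\omega}{\prod J}\Bigr)^{n/g_0}=\omega^{-am/g_0}.$$
For $N=m$ and $N=n$, raising to the power $N/g_0$ induces an isomorphism
$$H_t(N)/H_{t+1}(N)\cong H_t(g_0)/H_{t+1}(g_0)$$
of groups of order $p$. Since $p\nmid a$, the exponent $i(J,J_\omega)$ takes every value in $\mathbb Z/p$.

Given $J'\in\mathcal J$, choose $\omega$ with $i(J_\omega,J')=0$. Then (4.3) gives $[I,J']=[I,J_\omega]=[I,J]$.

*Step 2: changing $I$.* Let $I\in\mathcal F$ and $I'\sim_tI$. We must show that $[I',J]=[I,J]$ for every $J$. This is clear if $|H_t(m)|\le2$.

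Otherwise choose a $p$-good set $J_1$ that is $\ell$-equivalent to $J$. Both $I$ and $I'$ are $\ell$-good, by Lemma 4.2(2). Corollary 3.3 and Step 1 give, for some $J_2\sim_tJ_1$,
$$[I',J]=[I',J_1]=[I,J_2]=[I,J_1]=[I,J].$$
This proves $(S_t)$. ∎

### 4.4. The irreducibility criterion

**Theorem 4.5.** *The stratum $Y(a,b,c)$ is irreducible if and only if $\gcd(a,b,c)=1$. For every $k\ge2$, the stratum $Y(\mathbf n)$ is reducible if $\gcd(\mathbf n)>1$.*

*Proof.* Suppose $\gcd(a,b,c)=1$. By Lemma 4.2(1), Corollary 3.3(1) and Proposition 4.4, the component $[I_0,J]$ is unchanged under $p$-equivalence of $J$ for every $p\mid n$. These equivalences connect all $c$-element subsets of $\mu_n$. Proposition 4.3 then shows that there is only one component.

Now suppose that $g>1$ divides every $n_i$. The substitution $x\mapsto x^g$ embeds $Y(\mathbf n/g)$ as a closed subvariety of $Y(\mathbf n)$ of the same dimension. Its degree over $\mathbb A^{k-1}$ is $N(\mathbf n/g)<N(\mathbf n)$. Since $Y(\mathbf n)$ is reduced, it is reducible. ∎

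## 5. Irreducibility for More Blocks

We show that irreducibility persists when a block is split or a new block is added. The units required by Proposition 3.2 come from the next lemma.

**Lemma 5.1.** *Let $k\ge2$ and $p\nmid\gcd(\mathbf n)$. The following hold over $\overline{\mathbb F}_p$.*

1. *If $p\mid n_r$, then the sum of the roots of $P_r$ is nonzero at some point of $Y(\mathbf n)$.*
2. *The function $K_{1,k-1}'(0)$ is nonzero at some point of $Y^\circ(\mathbf n)$.*

*Proof.* Suppose $k=2$. Then $\mu_n$ has a $p$-good subset of size $n_1$. Indeed, if $n$ is a power of $p$, every such subset has sum congruent to $n_1\not\equiv0$. Otherwise, of two subsets that differ by moving one element to another $H_0(n)$-coset, at least one is good. Taking this subset, or its set of inverses, as the roots of $P_1$ proves both assertions.

For (1) in general, reverse $\mathbf n$ if necessary and choose $j>r$ with $p\nmid n_{r+1}+\dots+n_j$. The scheme $Y(n_r,\dots,n_j)$ embeds in $Y(\mathbf n)$ by setting the other coordinates to zero. If $j=r+1$, we are done. Otherwise use $\mathcal G$ with inner composition $(n_{r+1},\dots,n_j)$. By the two-block case, the sum of the roots of $\tilde P_r$ is nonzero at some point with $\varepsilon=0$. By density, it is nonzero at some point with $\varepsilon\ne0$.

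For (2), start from $(d_j,n-d_j)$ with $p\nmid\gcd(d_j,n)$, and reach $\mathbf n$ by splitting one block at a time. At each step use $\mathcal G$, with the two new blocks as inner composition. After division by a power of $\varepsilon$, the polynomial $K_{1,k-1}(\varepsilon y)$ specializes to a unit times the corresponding outer continuant. The unit is $P_{k-1}(0)$ if the last block was split, and $1$ otherwise. The density of $\{\varepsilon\ne0\}$ and of $Y^\circ$ completes the induction. ∎

**Proposition 5.2.** *Let $\mathbf e$ have at least two blocks, and suppose that $Y(\mathbf e)$ is irreducible. If $\mathbf n$ is obtained from $\mathbf e$ by splitting a block in two, or by adding a block at either end, then $Y(\mathbf n)$ is irreducible.*

*Proof.* Theorem 4.5 gives $\gcd(\mathbf e)=1$. Since $Y(\mathbf e)$ is finite and flat over $\mathbb Z[q]$, the points supplied by Lemma 5.1 lift to $O$-points.

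Suppose that a block $m$ is split as $(a,b)$. Use $\mathcal G$ with inner composition $(a,b)$ and outer composition $\mathbf e$. By Lemma 2.1, the components of $Y(\mathbf n)$ are labelled by the $a$-element sets $I\subset\mu_m$.

For $p\mid m$, choose an $O$-point of $Y(\mathbf e)$ at which the sum of the roots of $B$ is a unit. Fix the $\tilde q_r$ at their values there, set the inner parameter equal to $1$, and complete in $\varepsilon$. As in Section 3.3, this gives a finite flat $O[[\varepsilon]]$-algebra in which (3.4) holds. By Proposition 3.2(2) and Section 2.2, $p$-equivalent sets $I$ label the same component. Letting $p$ vary proves irreducibility.

Suppose instead that a block $c$ is added, which by symmetry we may place on the right. Use $\mathcal G$ with inner composition $\mathbf e$. The components are now labelled by the $c$-element sets $J\subset\mu_n$. With the outer parameter equal to $1$, the outer equation is
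$$B(y)\tilde P_k(y)=y^n-M(\varepsilon y)/M(0).$$
For $p\mid n$, Lemma 5.1(2) gives an $O$-point of $Y^\circ(\mathbf e)$ at which $M'(0)$ is a unit. Fix the inner $q_r$ at their values there and complete in $\varepsilon$. Proposition 3.2(2) shows that $p$-equivalent sets $J$ label the same component, and irreducibility again follows. ∎

**Theorem 5.3.** *If four of the integers $d_0,\dots,d_k$ have differences with greatest common divisor $1$, then $Y(\mathbf n)$ is irreducible.*

*Proof.* The three consecutive differences of these integers form a composition $(a,b,c)$ with $\gcd(a,b,c)=1$. Its stratum is irreducible by Theorem 4.5. We obtain $\mathbf n$ from it by adding blocks at the ends and splitting blocks, so Proposition 5.2 applies. ∎

Together with Theorem 4.5, this proves Theorem B.

## 6. Examples and Further Consequences

### 6.1. Complete criteria

**Corollary 6.1.** *Let $k\ge3$, and suppose that $n<385$ or that $n$ has at most two distinct prime factors. Then the following are equivalent:*

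1. *$\gcd(\mathbf n)=1$;*
2. *$Y(\mathbf n)$ is irreducible;*
3. *$QH^*(\mathrm{Fl}(d_1,\dots,d_{k-1};n),\mathbb C)$ is an integral domain.*

*Proof.* Conditions (2) and (3) are equivalent by reducedness, and they imply (1) by Theorem 4.5. Assume (1).

Suppose that $n$ has at most two prime factors. For each of them, choose a $d_i$ that it does not divide. Together with $0$ and $n$, these are at most four integers with coprime differences. After enlarging the set to four elements if necessary, Theorem 5.3 applies.

In general, choose a minimal subset $D\subset\{d_0,\dots,d_k\}$ with coprime differences. If $|D|\le4$, Theorem 5.3 applies again. Suppose $|D|\ge5$. For each $d\in D$ there is a prime $p_d$ modulo which all the other elements are congruent, and these primes are distinct. The difference of the two elements with the smallest $p_d$ is divisible by all the remaining primes. Hence $n\ge5\cdot7\cdot11=385$. ∎

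### 6.2. Examples

**Example 6.2.** The stratum $Y(6,10,15)$ is irreducible, although every two of its block sizes have a common factor. Thus $QH^*(\mathrm{Fl}(6,16;31),\mathbb C)$ is a domain, while the quantum cohomology rings of $\mathrm{Gr}(6,31)$ and $\mathrm{Gr}(16,31)$ are not. For $k\ge3$, Theorem 5.3 also covers every composition with two adjacent coprime blocks, and every composition with some $d_i$ coprime to $n$.

**Example 6.3.** For $\mathbf n=(70,84,66,165)$, the partial sums are $0,70,154,220,385$. Their differences are coprime. Omitting them in turn leaves four integers that are congruent modulo $3$, $11$, $5$, $7$ and $2$, respectively. Our results do not decide whether this stratum is irreducible.
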